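\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bis}{\operatorname{bis}}
\newcommand{\sur}{\operatorname{sur}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\setlist[enumerate]{label=(\roman*),leftmargin=2em,itemsep=2pt,topsep=5pt}
\title{Brooks-type and local lower bounds for bisections\\[2pt]of graphs with bounded maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

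\begin{document}
\maketitle

\begin{abstract}
A bisection splits the vertices of a graph into two parts as evenly as
possible, and its size is the number of edges joining the parts. For
even $k\ge4$, we prove that a graph with $m$ edges, maximum degree at
most $k$ and no component $K_{k+1}$ has a bisection of size at least
$\frac{k}{2(k-1)}m$. The coefficient is optimal, and equals the one
that Brooks' theorem gives for cuts with no balance condition. It
improves the coefficient $\frac{k+2}{2(k+1)}$ of Guo and Gutin (arXiv
2026) and of Gerke, Gutin, Yeo and Zhou (arXiv 2024, 2026). For odd
$k\ge3$, it follows that their coefficient $\frac{k+1}{2k}$ remains
valid at maximum degree $k+1$ once $K_{k+2}$ is excluded. We also show
that $K_k$, $K_{k+1}$ and $K_{1,k}$ are the only nontrivial connected
extremal graphs for the Guo--Gutin bound with $k$ odd. Finally, we
strengthen the weighted theorem of Gerke, Gutin, Yeo and Zhou so that
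the coefficient of each edge depends only on the degrees of its ends.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Graphs are finite and simple, and they carry edge weights only where we
say so. The letters $n$ and $m$ stand for the numbers of vertices and
edges of a graph $G$, and $\Delta(G)$ for its maximum degree. We call a
partition $(X,Y)$ of $V(G)$ a \emph{cut}, and a \emph{bisection} when
$|X|$ and $|Y|$ differ by at most one. Its \emph{size} is the number of
edges between $X$ and $Y$. The largest size of a bisection is denoted
by $\bis(G)$.

Guo and Gutin~\cite{GG} recently proved that $\Delta(G)\le k$ implies
\begin{equation}\label{eq:GG}
\bis(G)\ge
\begin{cases}
\displaystyle\frac{k+1}{2k}\,m,&\text{if $k$ is odd},\\[6pt]
\displaystyle\frac{k+2}{2(k+1)}\,m,&\text{if $k$ is even}.
\end{cases}
\end{equation}
This was known for regular graphs by work of Bollob\'as and
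Scott~\cite{BS}, and up to an additive error by work of Lee, Loh and
Sudakov~\cite{LLS}. Gerke, Gutin, Yeo and Zhou had conjectured
\eqref{eq:GG} for arbitrary nonnegative edge weights, and had proved it
for even $k$ and for $k=3$~\cite{GGYZ}. They have since proved the whole
conjecture~\cite{GGYZ2}. Their conjecture on triangle-free subcubic
graphs has been settled by Wu and Zeng~\cite{WZ}.

The clique $K_{k+1}$ attains~\eqref{eq:GG}. For unrestricted cuts and
even $k\ge4$, however, it is an isolated exception. Any other connected
graph of maximum degree at most $k$ is $k$-colorable by Brooks'
theorem, and hence has a cut of size at least $\frac{k}{2(k-1)}m$;
see~\cite{AGL,Locke}. The proof divides the colors evenly between the
two parts, which says nothing about the numbers of vertices. Our main
result is that the same bound holds for bisections, with no error term.

\begin{theorem}\label{thm:main}
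Let $k\ge4$ be even, and let $G$ be a graph with $m$ edges and
$\Delta(G)\le k$. If exactly $\kappa$ components of $G$ are copies of
$K_{k+1}$, then
\begin{equation}\label{eq:main}
\bis(G)\ge\frac{k}{2(k-1)}\,(m-\kappa).
\end{equation}
Equality holds for every disjoint union of copies of $K_{k-1}$, $K_k$
and $K_{k+1}$.
\end{theorem}

Theorem~\ref{thm:main} strengthens both lines of~\eqref{eq:GG}. For
even $k\ge4$, the second line is what remains of~\eqref{eq:main} after
substituting $\kappa\le m/\binom{k+1}{2}$. For odd $k\ge3$, the theorem
applied with $k+1$ gives
\begin{equation}\label{eq:odd}
\bis(G)\ge\frac{k+1}{2k}\,m
\qquad\text{whenever $\Delta(G)\le k+1$ and $K_{k+2}\not\subseteq G$}.
\end{equation}
The star $K_{1,k+2}$ shows that the degree condition in~\eqref{eq:odd}
cannot be relaxed further. Odd cycles show that~\eqref{eq:main} fails
for $k=2$.

For even $k\ge4$, it follows that~\eqref{eq:GG} is tight precisely when
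every edge lies in a copy of $K_{k+1}$. For odd $k$ there are three
connected extremal graphs.

\begin{theorem}\label{thm:extremal}
Let $k\ge3$ be odd, and let $G$ be a connected graph with $m\ge1$ edges
and $\Delta(G)\le k$. Then $\bis(G)=\frac{k+1}{2k}m$ if and only if $G$
is $K_k$, $K_{k+1}$ or $K_{1,k}$.
\end{theorem}

On the way we improve the Bollob\'as--Scott coefficient for regular
graphs of odd degree $k$ with no $K_{k+1}$
(Proposition~\ref{prop:regular}). Our last result concerns weighted
graphs. It contains the main theorem of~\cite{GGYZ2}, in which every
$k_v$ below is replaced by the largest of these numbers.

\begin{theorem}\label{thm:local}
Let $G$ be a graph with nonnegative real edge weights $w$. For each
vertex $v$, let $k_v$ be the least odd integer that is at least the
degree of $v$. Then $G$ has a bisection whose crossing edges have total
weight at least
\[
\sum_{uv\in E(G)}\left(\frac12+\frac1{2\max\{k_u,k_v\}}\right)w(uv).
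\]
\end{theorem}

This bound is exact for every disjoint union of cliques, of any orders,
with weights constant on each clique. We do not prove a weighted
version of Theorem~\ref{thm:main}; see Section~\ref{sec:conclusion}.

\subsection*{Proof strategy}

Splitting the edges of a matching, as in~\cite{LLS,GG}, gains at most
$n/4$ over $m/2$. This is too little for~\eqref{eq:main} once the
average degree exceeds $k-1$, so we combine it with induction and with
Brooks' theorem.

An edge whose ends have degrees of different parity can be split with
twice the usual gain. This pays for all the edges that meet it, so in a
smallest counterexample all degrees have the same parity. A refinement
of the tight-component argument of Lee, Loh and Sudakov then shows that
such a graph has a bisection gaining $\floor{n/2}/2$. We are left with
graphs in which all degrees are even and $m>(k-1)\floor{n/2}$. If a
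maximum cut is balanced, Brooks' theorem finishes the proof. Otherwise,
parity forces every vertex in the larger part of a most balanced
maximum cut to have at least two more neighbors across the cut than on
its own side. Any $\ceil{n/2}$ of these vertices then define a large
enough bisection.

Section~\ref{sec:preliminaries} collects elementary facts about cuts,
and Section~\ref{sec:structural} contains the matching argument.
Theorems~\ref{thm:main}, \ref{thm:extremal} and~\ref{thm:local} are
proved in Sections~\ref{sec:mainproof}, \ref{sec:extremal}
and~\ref{sec:local}, respectively. The proof of Theorem~\ref{thm:local}
is an adaptation of~\cite{GGYZ2} and is independent of the other two.
Open problems appear in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:preliminaries}

We write $d(v)$ and $N(v)$ for the degree and neighborhood of a vertex
$v$. For disjoint vertex sets $S,S'$, the number of edges between them
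is $e(S,S')$. The number of edges with at least one end in $S$ is
$m(S)$, and $e(H)=|E(H)|$ for a graph $H$. A vertex missed by a matching
is \emph{exposed}. A nonempty graph is \emph{factor-critical} if
deleting any one vertex leaves a graph with a perfect matching. Such a
graph is connected and has odd order.

The \emph{surplus} of a cut $(X,Y)$ is $2e(X,Y)-m$, that is, the number
of crossing edges minus the number of other edges. Put
\[
\sur(G):=2\bis(G)-m.
\]
Given a cut, let $g(v)$ be the number of neighbors of $v$ in the other
part minus the number in its own part. Then $g(v)\equiv d(v)\pmod2$,
and $\sum_v g(v)$ is twice the surplus. Moving $v$ to the other part
lowers the surplus by $2g(v)$.

\subsection{Combining and balancing cuts}

The first lemma is the basic step of the pairing method
of~\cite{LLS}, stated for arbitrary sets.

\begin{lemma}\label{lem:glue}
Let $S\subseteq V(G)$ and $S'=V(G)\setminus S$. If $|S|$ is even or
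$e(S,S')=0$, then
\[
\sur(G)\ge\sur(G[S])+\sur(G-S).
\]
If $|S|$ is even and $e(S,S')$ is odd, then $1$ may be added to the
right-hand side.
\end{lemma}

\begin{proof}
Maximum bisections of $G[S]$ and $G-S$ can be combined into a cut of $G$
in two ways, and at least one of these is a bisection. This suffices
when $e(S,S')=0$. If $|S|$ is even, both are bisections. Each edge
between $S$ and $S'$ crosses in exactly one of them. These edges
therefore contribute $h$ to one surplus and $-h$ to the other, where
$h\equiv e(S,S')\pmod2$. Choose the better combination.
\end{proof}

In particular, $\sur(G)\ge|M|$ for every matching $M$. To see this,
partition $V(G)$ into the edges of $M$, further pairs, and at most one
single vertex.

The next lemma turns an unbalanced cut into a bisection. Rebalancing a
cut that comes from a coloring is also the approach to regular graphs
in~\cite{LLS}.

\begin{lemma}\label{lem:truncate}
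Let $\Delta(G)\le k$, and let $(X,Y)$ be a cut with $|X|\ge|Y|$. If
$g(v)\ge\gamma$ for all $v\in X$, then
\[
\sur(G)\ge m-k\floor{n/2}+\gamma\ceil{n/2}.
\]
\end{lemma}

\begin{proof}
Take $X'\subseteq X$ with $|X'|=\ceil{n/2}$. Each $v\in X'$ has at least
$(d(v)+\gamma)/2$ neighbors in $Y$. The degrees outside $X'$ sum to at
most $k\floor{n/2}$. Hence
\[
2\bis(G)\ge\sum_{v\in X'}\bigl(d(v)+\gamma\bigr)
\ge2m-k\floor{n/2}+\gamma\ceil{n/2}.\qedhere
\]
\end{proof}

\subsection{Colorings}

\begin{theorem}[Brooks~\cite{Brooks}]\label{thm:Brooks}
If $k\ge3$, $\Delta(G)\le k$ and $G$ contains no $K_{k+1}$, then $G$ is
$k$-colorable.
\end{theorem}

\begin{lemma}[see~\cite{AGL,Locke}]\label{lem:color}
If $k\ge2$ is even and $G$ is $k$-colorable, then $G$ has a cut of
surplus at least $m/(k-1)$.
\end{lemma}

\begin{proof}
Let $X$ be the union of $k/2$ color classes chosen uniformly at random.
Each edge crosses with probability $k/(2(k-1))$, so the expected
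surplus is $m/(k-1)$.
\end{proof}

\section{A structural bisection bound}\label{sec:structural}

The following proposition needs no assumption on the degrees. Its proof
uses the free neighbors of Lee, Loh and Sudakov~\cite[Section~3]{LLS}
and their way of growing a factor-critical set. We choose the matching
by a different rule, which lets us locate the obstruction to
$\sur(G)\ge\floor{n/2}$.

\begin{proposition}\label{prop:structural}
Let $G$ be connected. Then $\sur(G)\ge\floor{n/2}$, or there are a
nonempty set $Z\subseteq V(G)$ and vertex sets $T_1,\ldots,T_t$ of
distinct components of $G-Z$, with $t\ge\max\{2,|Z|\}$, such that for
every $i$:
\begin{enumerate}
\item $G[T_i]$ is factor-critical, and all its degrees are even;
\item every vertex of $T_i$ is adjacent to every vertex of $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be a maximum matching and $W$ its set of exposed vertices. Then
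$W$ is independent. For $w\in W$, define the \emph{type} of $w$ to be
\[
F_M(w):=\{z\in N(w):\text{the partner of $z$ in $M$ is not adjacent to $w$}\}.
\]
The other neighbors of $w$ come in pairs, so
$d(w)\equiv|F_M(w)|\pmod2$. Let $t$ be the largest number of vertices of
$W$ sharing a type, with $t=0$ if $W=\varnothing$. Choose $M$ so that
$t$ is as small as possible.

\medskip\noindent\emph{Case 1: $2t\le|W|+1$.}
List $W$ so that vertices of the same type are consecutive. For
$1\le i\le\floor{|W|/2}$, pair the $i$th vertex with the
$(i+\ceil{|W|/2})$th. Since $t\le\ceil{|W|/2}$, the two vertices of each
pair have different types.

Let $\{w,w'\}$ be one of these pairs, say with
$z\in F_M(w)\setminus F_M(w')$, and let $zy\in M$. The vertex $w'$ is
not adjacent to $y$, since otherwise $wzyw'$ would be an augmenting
path. It is then not adjacent to $z$ either, because $z\notin F_M(w')$.
Thus $e(\{w,w'\},\{z,y\})=1$.

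We now order the pairs as in~\cite[Lemma~3.1]{GG}. List the edges of
$M$, and insert each pair $\{w,w'\}$ directly after the first edge of
$M$ to which it sends an odd number of edges. As $W$ is independent,
each inserted pair sends an odd number of edges to the vertices before
it. Put the unpaired vertex, if there is one, at the end. Repeated use
of Lemma~\ref{lem:glue} gives
\[
\sur(G)\ge|M|+\floor{|W|/2}=\floor{n/2}.
\]

\noindent\emph{Case 2: $2t\ge|W|+2$.}
Since $|W|\ge t$, we have $t\ge2$. Let $w_1,\ldots,w_t\in W$ have the
same type $Z$. For each $i$, let $T_i$ be a maximal set containing $w_i$
such that $G[T_i]$ is factor-critical and $T_i\setminus\{w_i\}$ is a
union of edges of $M$. The set $\{w_i\}$ has these properties, so $T_i$
exists.

Fix $i$ and $x\in T_i$. Form $M_x$ from $M$ by replacing the edges inside
$T_i$ with a perfect matching of $G[T_i]-x$. This is a maximum matching
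with exposed set $(W\setminus\{w_i\})\cup\{x\}$, so $x$ has no neighbor
in $W\setminus\{w_i\}$. As $x$ was arbitrary, no vertex of
$W\setminus\{w_i\}$ has a neighbor in $T_i$. Consequently these vertices
have the same types for $M_x$ as for $M$. Also $Z\cap T_i=\varnothing$,
because $Z\subseteq N(w_j)$ for $j\ne i$.

Suppose that $F_{M_x}(x)\ne Z$. Then, for $M_x$, the type $Z$ occurs
$t-1$ times and every other type occurs at most $|W|-t+1\le t-1$ times.
This contradicts the choice of $M$. Hence $F_{M_x}(x)=Z$.

If $x$ were adjacent to both ends of an edge $yy'\in M$ outside $T_i$,
then $G[T_i\cup\{y,y'\}]$ would be factor-critical, contrary to the
maximality of $T_i$. So every neighbor of $x$ outside $T_i$ belongs to
$F_{M_x}(x)$, and therefore $N(x)\setminus T_i=Z$. Since
$d(x)\equiv|Z|\pmod2$, the degree of $x$ in $G[T_i]$ is even. Thus
$G[T_i]$ is a component of $G-Z$ satisfying (i) and (ii). These
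components are distinct, because $T_i\cap W=\{w_i\}$. As $G$ is
connected and $t\ge2$, the set $Z$ is nonempty.

If $|Z|\le t$, we are done. Otherwise choose $Z'\subseteq Z$ with
$|Z'|=t$, and put $S=Z'\cup\{w_1,\ldots,w_t\}$. The bisection of $G[S]$
with $Z'$ as one part has surplus at least
$t^2-\binom t2=t+\binom t2$. At least $|M|-t$ edges of $M$ lie in
$G-S$. By Lemma~\ref{lem:glue},
\[
\sur(G)\ge|M|+\binom t2\ge|M|+t-1\ge|M|+\frac{|W|}2=\frac n2.\qedhere
\]
\end{proof}

Under a degree bound, the obstruction contains a set whose surplus pays
for every edge that meets it.

\begin{lemma}\label{lem:reduce}
Let $\ell\ge3$ be odd. Let $G$ be a connected graph with
$\Delta(G)\le\ell+1$ whose degrees all have the same parity. If
$\sur(G)<\floor{n/2}$, then there is a nonempty set $S$ of even size
with
\begin{equation}\label{eq:reduce}
m(S)\le\ell\,\sur(G[S]).
\end{equation}
If moreover $\Delta(G)\le\ell$, then either~\eqref{eq:reduce} is strict
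or $S$ consists of a vertex of degree one and its neighbor.
\end{lemma}

\begin{proof}
Take $Z,T_1,\ldots,T_t$ from Proposition~\ref{prop:structural}. Put
$r=|Z|$ and $S=Z\cup T_1\cup\dots\cup T_r$. Each $|T_i|$ is odd, so
$|S|$ is even. Choose $w_i\in T_i$ for $i\le r$. The cut
$(Z,\{w_1,\ldots,w_r\})$ of the subgraph induced by these $2r$ vertices
has surplus at least $r^2-\binom r2$, and the rest of $G[S]$ has a
perfect matching. Hence, by Lemma~\ref{lem:glue},
\[
\sur(G[S])\ge\frac{r(r+1)}2+\sum_{i=1}^r\frac{|T_i|-1}2.
\]
An edge meeting $S$ either meets $Z$ or lies inside some $T_i$, so
\[
m(S)\le\sum_{z\in Z}d(z)+\sum_{i=1}^r|T_i|\,\frac{|T_i|-1}2.
\]
We compare these two bounds term by term. A vertex of $Z$ is adjacent to
all of $T_i$ and also to another $T_j$. Thus
$|T_i|\le\Delta(G)-1\le\ell$. If $r\ge2$, then
\[
\sum_{z\in Z}d(z)\le r(\ell+1)<\ell\,\frac{r(r+1)}2,
\]
since $\ell\ge3$. If $Z=\{z\}$, then the vertices of $T_1$ have odd
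degree in $G$. Hence $d(z)$ is odd too, and $d(z)\le\ell$. This
proves~\eqref{eq:reduce}. When $\Delta(G)\le\ell$ we have $|T_i|<\ell$,
so equality requires $r=1$ and $|T_1|=1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequality~\eqref{eq:main} is equivalent to
\begin{equation}\label{eq:surplusform}
(k-1)\sur(G)\ge m-k\kappa.
\end{equation}
Every cut of $K_j$ has surplus at most $\floor{j/2}$, and its bisections
attain this value. So~\eqref{eq:surplusform} is an equality for
$K_{k-1}$, $K_k$ and $K_{k+1}$. By Lemma~\ref{lem:glue}, it is also an
equality for their disjoint unions. The same lemma allows us to discard
the components $K_{k+1}$. It remains to prove that
$(k-1)\sur(G)\ge m$ when $\Delta(G)\le k$ and $G$ has no subgraph
$K_{k+1}$.

Let $G$ be a counterexample with as few vertices as possible. All its
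proper induced subgraphs satisfy the inequality, so $G$ is connected by
Lemma~\ref{lem:glue}.

Suppose that $uv$ is an edge with $d(u)+d(v)$ odd, and let $S=\{u,v\}$.
An odd number of edges leave $S$, and $m(S)=d(u)+d(v)-1\le2k-2$.
Lemma~\ref{lem:glue} gives
\[
(k-1)\sur(G)\ge(k-1)\bigl(2+\sur(G-S)\bigr)\ge m(S)+e(G-S)=m,
\]
a contradiction. As $G$ is connected, all its degrees have the same
parity.

Next suppose that $\sur(G)<\floor{n/2}$. Let $S$ be the set given by
Lemma~\ref{lem:reduce} with $\ell=k-1$. Then
\[
(k-1)\sur(G)\ge(k-1)\sur(G[S])+(k-1)\sur(G-S)\ge m(S)+e(G-S)=m,
\]
which is again a contradiction. Hence $\sur(G)\ge\floor{n/2}$, and since
$G$ is a counterexample,
\begin{equation}\label{eq:dense}
m>(k-1)\floor{n/2}.
\end{equation}
If all degrees were odd, then $n$ would be even and every degree would
be at most $k-1$, contrary to~\eqref{eq:dense}. So all degrees are even.

Among the cuts of maximum size, choose $(X,Y)$ with $|X|\ge|Y|$ and
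$|X|-|Y|$ as small as possible. By Theorem~\ref{thm:Brooks} and
Lemma~\ref{lem:color}, its surplus is at least $m/(k-1)$. It is
therefore not a bisection, and $|X|\ge|Y|+2$. Moving a vertex $v\in X$
to $Y$ makes the cut more balanced, so it must reduce the size. Thus
$g(v)>0$, and $g(v)\ge2$ because $d(v)$ is even.
Lemma~\ref{lem:truncate} and~\eqref{eq:dense} now give
\[
\sur(G)\ge m-(k-2)\floor{n/2}>m-\frac{k-2}{k-1}\,m=\frac m{k-1}.
\]
This contradiction completes the proof.
\end{proof}

\section{Extremal graphs for odd degree bounds}\label{sec:extremal}

We first treat regular graphs, for which the bound of~\cite{BS} can be
raised by a term linear in $m$.

\begin{proposition}\label{prop:regular}
Let $k\ge3$ be odd, and let $G$ be a $k$-regular graph with no
$K_{k+1}$. Then
\[
\bis(G)\ge\left(\frac{k+1}{2k}+\frac{k-1}{k^2(k+1)}\right)m.
\]
\end{proposition}

\begin{proof}
Here $n$ is even and $m=kn/2$, so we must show that
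\begin{equation}\label{eq:regular}
\sur(G)\ge\frac n2+\frac{k-1}{k+1}\cdot\frac nk.
\end{equation}
Let $V_1,\ldots,V_k$ be the classes of a proper coloring given by
Theorem~\ref{thm:Brooks}. By Lemma~\ref{lem:color}, $G-V_i$ has a cut of
surplus at least $e(G-V_i)/(k-2)$. Each vertex of $V_i$ has an odd
number of neighbors, all in $G-V_i$. Placing it on the better side adds
at least $1$ to the surplus. Every edge lies in $G-V_i$ for exactly
$k-2$ values of $i$. Averaging over $i$, we find that the surplus
$\sigma$ of a maximum cut $(X,Y)$ satisfies
\begin{equation}\label{eq:sigma}
\sigma\ge\frac mk+\frac nk=\frac n2+\frac nk.
\end{equation}

Assume that $|X|\ge|Y|$. In a maximum cut every $g(v)$ is nonnegative,
and here it is odd, so $g(v)\ge1$. Counting the crossing edges from both
sides gives
\[
(k+1)|X|\le\sum_{v\in X}\bigl(k+g(v)\bigr)
=\sum_{v\in Y}\bigl(k+g(v)\bigr)\le(k+1)|Y|+2\sigma-n.
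\]
Thus $|X|-|Y|\le(2\sigma-n)/(k+1)$.

While the current cut is unbalanced and its larger part has a vertex
with $g(v)\le1$, move such a vertex to the other part. Each move lowers
the difference of the part sizes by $2$ and the surplus by at most $2$.
If we reach a bisection, its surplus is at least
\[
\sigma-\frac{2\sigma-n}{k+1}
=\frac n2+\frac{k-1}{k+1}\left(\sigma-\frac n2\right),
\]
and~\eqref{eq:regular} follows from~\eqref{eq:sigma}. Otherwise we reach
a cut with $g(v)\ge3$ throughout its larger part.
Lemma~\ref{lem:truncate} then gives $\sur(G)\ge3n/2$, which also
implies~\eqref{eq:regular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
The equality in question reads $k\sur(G)=m$, and the three listed graphs
satisfy it. For the converse, assume that $k\sur(G)=m$ and use induction
on $n$. By~\eqref{eq:odd}, every subgraph $H$ of $G$ satisfies
$k\sur(H)\ge e(H)$.

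An edge $uv$ with $d(u)+d(v)$ odd meets at most $2k-2$ edges, including
itself. Lemma~\ref{lem:glue} would then give
$k\sur(G)\ge2k+m-(2k-2)>m$. So all degrees have the same parity.

Suppose that they are even, so that $\Delta(G)\le k-1$, and that
$G\ne K_k$. If $k\ge5$, then Theorem~\ref{thm:main} applied with $k-1$
gives $\sur(G)\ge m/(k-2)>m/k$. If $k=3$, then $G$ is a cycle with
$m\ge4$, and $\sur(G)\ge m-2>m/3$. Both conclusions are impossible.

We may therefore assume that all degrees are odd, and so $n$ is even. If
$\sur(G)\ge n/2$, then $m\ge kn/2$ and $G$ is $k$-regular.
Proposition~\ref{prop:regular} then forces $G=K_{k+1}$.

Otherwise, take $S$ from Lemma~\ref{lem:reduce} with $\ell=k$. Letting
$C$ range over the components of $G-S$, we have
\[
m=k\sur(G)\ge k\sur(G[S])+\sum_Ck\sur(C)\ge m(S)+\sum_Ce(C)=m.
\]
Equality holds throughout. Hence $S$ consists of a vertex of degree one
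and its neighbor $z$, and $k\sur(C)=e(C)$ for every $C$. By induction,
each $C$ is $K_1$, $K_k$, $K_{k+1}$ or $K_{1,k}$. The only possible
neighbor of $C$ in $S$ is $z$. Since all degrees of $G$ are odd, a
vertex of $C$ is adjacent to $z$ exactly when its degree in $C$ is even.
As $G$ is connected, this rules out $K_{k+1}$ and $K_{1,k}$. The case
$C=K_k$ would give $d(z)\ge k+1$. So every $C$ is a single vertex, and
$G$ is a star with an odd number of edges. Then $\sur(G)=1$, whence
$m=k$.
\end{proof}

\section{A local bound for weighted graphs}\label{sec:local}

This section follows the proof of Gerke, Gutin, Yeo and
Zhou~\cite{GGYZ2}. The extremal packing, the free edges and the random
signings are theirs. We replace their constant vector $1/k$ by
\[
x_{uv}:=\frac1{\max\{k_u,k_v\}}\qquad(uv\in E(G)),
\]
and their selection of free edges by a fractional argument. The new
estimate that makes this possible is~\eqref{eq:nonfree}.

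For a vector $y$ indexed by edges and a vertex set $T$, let $y(T)$ be the
sum of $y_e$ over the edges inside $T$. Let $y_T(v)$ be the sum over the
edges from $v$ to $T$. We use Tutte's theorem~\cite{Tutte} that a graph
without a perfect matching has a vertex set $B$ whose deletion leaves
more than $|B|$ odd components. We also need the following two results.

\begin{theorem}[Edmonds~\cite{Edmonds}]\label{thm:Edmonds}
Let $Q$ be a loopless multigraph, and let $y\ge0$ be indexed by its
edges. Suppose that $y$ sums to at most $1$ at each vertex, and that
$y(T)\le(|T|-1)/2$ for every vertex set $T$ of odd size. Then $y$ is a
convex combination of incidence vectors of matchings of $Q$.
\end{theorem}

\begin{lemma}[{\cite[Lemma~2.4]{GGYZ2}}]\label{lem:dual}
Let $H$ be a factor-critical graph of order $h\ge3$ with real edge
weights $w'$. Suppose that for every vertex $r$ the largest weight of a
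perfect matching of $H-r$ equals $c$. Then there are a family $\cL$ of
proper odd subsets of $V(H)$, any two of them disjoint or nested,
numbers $z_T>0$ for $T\in\cL$, and a real number $\lambda$, such that
\[
w'(e)\le\lambda+\sum_{T\in\cL:\ e\subseteq T}z_T\quad(e\in E(H)),
\qquad
c=\frac{h-1}2\,\lambda+\sum_{T\in\cL}\frac{|T|-1}2\,z_T.
\]
Every matching with $(h-1)/2$ edges and weight $c$ has exactly
$(|T|-1)/2$ edges inside each $T\in\cL$.
\end{lemma}

\subsection{Packing odd sets}

The vector $x$ sums to at most $1$ at each vertex. For a set $T$ of odd
size, define its \emph{excess} by $\ex(T)=x(T)-(|T|-1)/2$. Then
\begin{equation}\label{eq:boundary}
\sum_{v\in T}\bigl(1-x_T(v)\bigr)=1-2\ex(T).
\end{equation}
Choose a family $\cP$ of disjoint odd sets of positive excess with the
largest possible total excess and, subject to this, with the smallest
union. Obtain $Q$ from $G$ by contracting each member of $\cP$, deleting
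loops and keeping parallel edges.

\begin{lemma}\label{lem:packing}
The restriction of $x$ to $E(Q)$ satisfies the hypotheses of
Theorem~\ref{thm:Edmonds}. For each $S\in\cP$, the graph $G[S]$ is
factor-critical, and any disjoint odd subsets of $S$ have total excess
at most $\ex(S)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:boundary}, $x$ sums to at most $1$ at each contracted
vertex. An odd vertex set of $Q$ corresponds to an odd set $U$ of $G$.
Its excess in $Q$ is $\ex(U)$ minus the excesses of the members of $\cP$
inside $U$. If this were positive, we could improve $\cP$ by replacing
those members with $U$. Similarly, disjoint odd subsets of $S\in\cP$
with total excess greater than $\ex(S)$ could replace $S$, after
discarding those whose excess is not positive.

Suppose that $G[S]-r$ has no perfect matching. By Tutte's theorem and
parity, there is a set $A\subseteq S$ containing $r$ such that $G[S]-A$
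has odd components $C_1,\ldots,C_j$ with $j\ge|A|+1$. Let $R$ be the
union of its even components. Then
\[
x(S)\le\sum_ix(C_i)+|A|+\frac{|R|}2,
\qquad
\frac{|S|-1}2\ge\sum_i\frac{|C_i|-1}2+|A|+\frac{|R|}2.
\]
Hence $\ex(S)\le\sum_i\ex(C_i)$. Replacing $S$ by those $C_i$ that have
positive excess contradicts the choice of $\cP$.
\end{proof}

\subsection{Random signings}

We encode a cut by signs $\sigma_v\in\{-1,+1\}$. Its weighted surplus is
$-\sum_{uv}w(uv)\sigma_u\sigma_v$. To \emph{split} a matching is to give
the ends of each of its edges opposite signs, uniformly and
independently of all other choices. An edge of a split matching
contributes its weight to the surplus. Any other edge that meets the
matching contributes $0$ in expectation.

For $S\in\cP$ and $v\in S$, fix a perfect matching $M_v$ of $G[S]-v$ of
maximum weight, and denote this weight by $a_v$.

\begin{lemma}\label{lem:signing}
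Each $S\in\cP$ has a random signing with $\sum_{v\in S}\sigma_v=1$ and
$\mathbb E\sigma_v\ge0$ for all $v\in S$, whose expected surplus $b_S$
in $G[S]$ satisfies $t_v:=b_S-a_v\ge0$ for all $v\in S$ and
\begin{equation}\label{eq:signing}
\sum_{e\subseteq S}x_ew(e)+\sum_{v\in S}\bigl(1-x_S(v)\bigr)t_v\le b_S.
\end{equation}
\end{lemma}

\begin{proof}
Put $a=\max_{v\in S}a_v$, $q_v=a-a_v$ and $w'(uv)=w(uv)-q_u-q_v$. Each
$M_r$ is also a perfect matching of $G[S]-r$ of maximum $w'$-weight, and
this weight is $c=a-\sum_{v\in S}q_v$. Apply Lemma~\ref{lem:dual} to
$G[S]$ and $w'$.

Call an edge of $G[S]$ \emph{free} if its ends can be named $r,u$ so that
the partner of $u$ in $M_r$ is not adjacent to $r$. Let $\gamma$ be the
maximum of $0$ and the $w'$-weights of the free edges. Let $x^0$ agree
with $x$ on the other edges of $G[S]$ and vanish on the free ones.

Take $T\in\cL\cup\{S\}$ and $r\in T$. The matching $M_r$ contains a
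perfect matching of $G[T]-r$. So the neighbors of $r$ in $T$ whose
partners in $M_r$ are also adjacent to $r$ are even in number. As $|T|$
and $k_r$ are odd, this number is at most $\min\{|T|,k_r\}-1$. All other
edges from $r$ to $T$ are free. Therefore
\begin{equation}\label{eq:nonfree}
x^0_T(r)\le\frac{\min\{|T|,k_r\}-1}{k_r}\le\frac{|T|-1}{|T|}.
\end{equation}
Summing over $r\in T$ gives $x^0(T)\le(|T|-1)/2$.

Among the vectors $x'$ on $E(G[S])$ with $x^0\le x'\le x$ and
$x'(T)\le(|T|-1)/2$ for all $T\in\cL\cup\{S\}$, choose one maximizing
$x'(S)$. We claim that $x'(S)=(|S|-1)/2$. If not, every edge with
$x'_e<x_e$ lies inside a set $T\in\cL$ with $x'(T)=(|T|-1)/2$. The
maximal such sets are disjoint, and their total excess is
$x(S)-x'(S)>\ex(S)$. This contradicts Lemma~\ref{lem:packing}.

Lemma~\ref{lem:dual} now gives $\sum_ex'_ew'(e)\le c$. The nonnegative
vector $x-x'$ is supported on free edges and sums to $\ex(S)$. Hence
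$\sum_{e\subseteq S}x_ew'(e)\le c+\gamma\ex(S)$, that is,
\begin{equation}\label{eq:freebound}
\sum_{e\subseteq S}x_ew(e)+\sum_{v\in S}\bigl(1-x_S(v)\bigr)q_v
\le a+\gamma\ex(S).
\end{equation}

If $\gamma=0$, choose $r$ with $a_r=a$, set $\sigma_r=1$ and split
$M_r$. Otherwise, let $ru$ be a free edge with $w'(ru)=\gamma$, where
$uu'\in M_r$ and $ru'\notin E(G)$. With probability $1/2$, set
$\sigma_r=\sigma_{u'}=1$ and $\sigma_u=-1$, and split
$M_r\setminus\{uu'\}$. This has expected surplus $a_r+w(ru)$. With the
remaining probability, set $\sigma_u=1$ and split $M_u$, which has
expected surplus $a_u$.

In both cases the signs sum to $1$, each has nonnegative mean, and
$b_S=a+\gamma/2$. Thus $t_v=q_v+\gamma/2\ge0$. Adding $\gamma/2$
times~\eqref{eq:boundary}, with $T=S$, to~\eqref{eq:freebound}
gives~\eqref{eq:signing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We need a bisection of weighted surplus at least $\sum_ex_ew(e)$. Regard
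each vertex $v$ outside the members of $\cP$ as a set $S=\{v\}$ with
$M_v=\varnothing$, $a_v=b_S=t_v=0$ and $\sigma_v=1$. The vertices of $Q$
then correspond to sets that partition $V(G)$ and satisfy
Lemma~\ref{lem:signing}.

For an edge $uv$ of $G$ that survives in $Q$, put
$\hat w(uv)=w(uv)-t_u-t_v$. By Lemma~\ref{lem:packing} and
Theorem~\ref{thm:Edmonds}, $Q$ has a matching $M$ with
$\hat w(M)\ge\sum_{e\in E(Q)}x_e\hat w(e)$. For each $uv\in M$, with
$u\in S$ and $v\in S'$, split the matching $M_u\cup M_v\cup\{uv\}$. Its
weight is $\hat w(uv)+b_S+b_{S'}$.

Sign the sets exposed by $M$ independently as in
Lemma~\ref{lem:signing}, and pair them up, leaving at most one unpaired.
For each pair, multiply the signs on one set by an independent uniform
sign $\xi$ and those on the other by $-\xi$. Multiply the signs on an
unpaired set by its own uniform sign. The result is always a bisection.

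An edge $uv$ between two paired sets has expected contribution
$w(uv)\,\mathbb E\sigma_u\,\mathbb E\sigma_v\ge0$, where $\sigma$ denotes
the signs before multiplication. Any other edge of $Q$ outside $M$ has
expected contribution $0$. The expected surplus is therefore at least
\begin{align*}
\sum_Sb_S+\hat w(M)
&\ge\sum_Sb_S+\sum_{e\in E(Q)}x_ew(e)
   -\sum_S\sum_{v\in S}\bigl(1-x_S(v)\bigr)t_v\\
&\ge\sum_{e\in E(G)}x_ew(e).
\end{align*}
The first inequality holds because $t_v\ge0$ and $x$ sums to at most
$1-x_S(v)$ on the edges leaving $S$ at $v$. The second
is~\eqref{eq:signing}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For even $k\ge4$, Theorem~\ref{thm:main} shows that balance costs nothing
in the Brooks-type bound for cuts. We conjecture that this remains true
with nonnegative edge weights: if $\Delta(G)\le k$ and $G$ has no
$K_{k+1}$, then some bisection carries a proportion $\frac{k}{2(k-1)}$
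of the total weight. We have not proved this. Section~\ref{sec:mainproof}
relies on the parity of edge counts, while Section~\ref{sec:local} needs
$x$ to sum to at most $1$ at each vertex, which fails for the constant
vector $1/(k-1)$. The weighted statement does hold when $G$ has a proper
$k$-coloring with classes of equal size, since the random cut in
Lemma~\ref{lem:color} is then a bisection. When $k$ divides $n$, it
would thus follow from the Chen--Lih--Wu conjecture~\cite{CLW}, which
Kierstead and Kostochka~\cite{KK} proved for $k=4$.

For odd $k$, we have not determined the best coefficient for connected
graphs other than the three in Theorem~\ref{thm:extremal}. Two copies of
$K_k$ joined by an edge show that it is at most
$\frac{k^2+1}{2(k^2-k+1)}$. By Proposition~\ref{prop:regular}, no
$k$-regular graph other than $K_{k+1}$ falls below this value, and we
ask whether it is the answer in general.

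\end{document}
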